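\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}
\title{\bfseries The resonant degree and existence for all fluxes of
non-topological Chern--Simons vortices in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the self-dual Chern--Simons--Higgs equation in the plane,
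with $N$ arbitrary vortex points, has a non-topological solution for
every flux $\Phi>8\pi(N+1)$. Choe, Kim and Lin proved this outside the
values $8\pi Nk/(k-1)$, $2\le k\le N$, at which solutions can escape to
infinity along regular $k$-gons. We identify the escaping solutions with
the zeros of a vector field on a half-cylinder. At resonance this field
increases a reduced energy that has a finite limit, and Bendixson's
formula then fixes the sign of its winding number. It follows that at a
resonant flux either there are infinitely many solutions or the
Leray--Schauder degree is at least one. No genericity of the vortex
points is assumed.
\end{abstract}

\tableofcontents

\section{The equation, the resonant fluxes and the existence problem}
For finitely many values of the flux, a non-topological Chern--Simons
vortex can break into equal lumps that leave every compact set. The a
priori estimate behind the degree method is then unavailable. We
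determine the sign of the degree that these escaping solutions carry.
The method comes from the work of Ahmedou, Wu and Zhang on the resonant
Paneitz equation \cite{AWZ}. One fixes a large logarithmic height,
eliminates the transverse variables, and reads the mass defect as the
derivative of a reduced energy in the height. In the present problem one
angle survives this reduction. An index inequality for planar flows then
shows that the loss of compactness can only raise the degree.

\subsection{The vortex equation}
Identify $\R^2$ with $\C$. Let $p_1,\dots,p_N\in\C$, with repetitions
allowed, and put
\[
 f(t)=e^t(1-e^t),\qquad F(t)=e^t-\tfrac12e^{2t},\qquad
 h(x)=\prod_{j=1}^N|x-p_j|^2 .
\]
The self-dual equations of Hong--Kim--Pac \cite{HKP} and
Jackiw--Weinberg \cite{JW} reduce to
\begin{equation}\label{cs}
 \Delta u+f(u)=4\pi\sum_{j=1}^N\delta_{p_j}\qquad\text{in }\R^2,
\end{equation}
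where $e^u$ is the squared modulus of the Higgs field. A
\emph{non-topological solution of flux} $\Phi>4\pi(N+1)$ is a solution
with $u-\log h$ smooth and
\begin{equation}\label{decay}
 u(x)=\Big(2N-\frac{\Phi}{2\pi}\Big)\log|x|+O(1)
 \quad\text{as }|x|\to\infty .
\end{equation}
Then $\int f(u)=\Phi$, and the physical magnetic flux is $\Phi/2$. Below,
``solution'' always has this meaning.

\begin{theorem}[Existence for all fluxes]\label{main}
For every $N\ge0$, all $p_1,\dots,p_N\in\R^2$ and every
$\Phi>8\pi(N+1)$, equation \eqref{cs} has a non-topological solution of
flux $\Phi$.
\end{theorem}

The range is optimal among statements valid for all configurations: when
the $p_j$ coincide, \eqref{dilation} below forces $\Phi>8\pi(N+1)$. The
new cases of Theorem~\ref{main} are the \emph{walls}
\begin{equation}\label{walls}
 \Phi_k=\frac{8\pi Nk}{k-1},\qquad 2\le k\le N .
\end{equation}

\subsection{The fixed-point map and the polygonal ends}
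Write $\jb x=1+|x|$. Let $X$ be the space of $\rho\in C^1(\R^2)$ for
which $\jb x^4(|\rho|+|\nabla\rho|)$ tends to zero at infinity, normed by
the supremum of this quantity. Put
\[
 m(\rho)=\int\rho,\qquad
 K\rho(x)=-\frac1{2\pi}\int\log|x-y|\,\rho(y)\,dy .
\]
On the open set $\{m(\rho)>4\pi(N+2)\}\subset X\times\R$ define
\begin{equation}\label{G}
 \G_\Phi(\rho,c)=\big(\rho-f(u),\ m(\rho)-\Phi\big),\qquad
 u=\log h+K\rho+c .
\end{equation}
For $\Phi>8\pi(N+1)$ its zeros are exactly the solutions of flux $\Phi$.
The number $c$ is the constant term in \eqref{decay}, and we call it the
\emph{height}. The map $\G_\Phi$ is smooth and differs from the identity
by a locally compact map (\S\ref{sub:pot}). Hence a compact set $S$ of
zeros that is open in the zero set has a Leray--Schauder degree
$\deg(\G_\Phi,S)$. If the whole zero set is compact, we denote its degree
by $d(\Phi)$. For an invertible linear operator $\mathcal L$ of the form
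identity minus compact, $\ind\mathcal L=\pm1$ is its degree at zero.

For $m>8\pi$ let $U_m$ be the radial solution of flux $m$ without
vortices (Lemma~\ref{core}). Put $\omega=e^{2\pi\ii/k}$. A sequence of
solutions $u_n$ is \emph{$k$-polygonal} if there are points
$a_1^n,\dots,a_k^n$ and constants $C,\varepsilon>0$ such that
\begin{gather}
 |a_k^n|\to\infty,\qquad a_j^n/a_k^n\to\omega^j,\qquad
 u_n(a_j^n+\cdot)\to U_{\Phi_k/k}\ \text{ in }C^2_{\rm loc},\nonumber\\
 f(u_n)+|\nabla f(u_n)|\le C\max_j\jb{x-a_j^n}^{-4-\varepsilon}.
 \label{polydecay}
\end{gather}

\begin{theorem}[Classification of the ends]\label{ends}
Let $N\ge1$. Let $u_n$ be solutions whose vortex points stay bounded and
whose fluxes tend to $\Phi>8\pi(N+1)$. After passing to a subsequence,
either the pairs $(\rho_n,c_n)$ converge in $X\times\R$, or $\Phi$ is a
wall $\Phi_k$ and the sequence is $k$-polygonal.
\end{theorem}

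\subsection{The degree at a wall}
In Section~\ref{sec:red} the solutions near the polygonal end become the
zeros of a complex function $\Lambda_\Phi(s+\ii\theta)$. Here $e^s$ is
the radius of the polygon and $\theta\in\R/(2\pi/k)\mathbb Z$ is its
angle.

\begin{theorem}[Resonant degree]\label{degree}
Let $N\ge1$ and $\Phi>8\pi(N+1)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item If $\Phi$ is not a wall, the solution set is compact and
$d(\Phi)=1$.
\item At a wall $\Phi_k$, either the solution set contains a
$k$-polygonal sequence, or it is compact and
\begin{equation}\label{formula}
 d(\Phi_k)=1+\varpi,\qquad \varpi\ge0 .
\end{equation}
The integer $\varpi$ is the winding number of
$\theta\mapsto\Lambda_{\Phi_k}(s+\ii\theta)$ for large $s$.
\end{enumerate}
\end{theorem}

Only the sign of $\varpi$ is needed for Theorem~\ref{main}, and we do not
compute its value.

\subsection{Relation to earlier work}
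Non-topological vortices were described by Jackiw, Lee and Weinberg
\cite{JLW}. For coincident vortex points, radial solutions were
constructed by Spruck--Yang \cite{SY} and, for all $\Phi>8\pi(N+1)$, by
Chen--Hastings--McLeod--Yang \cite{CHMY}. For arbitrary points,
Chae--Imanuvilov \cite{CI} obtained solutions with flux near $8\pi(N+1)$.
Chan--Fu--Lin \cite{CFL} proved uniqueness and nondegeneracy in the
radial class and constructed multivortex solutions with large flux; see
also \cite{Tarantello,Yang}. Choe, Kim and Lin \cite{CKL} describe the
statement of Theorem~\ref{main} as a long-standing problem, and they
prove it for every flux outside \eqref{walls}. To our knowledge the walls
have remained open since then. Theorem~\ref{ends} and
Theorem~\ref{degree}(i) are in substance due to \cite{CKL}, and they rest
on concentration analysis in the style of \cite{BM,CK}. We include proofs
because we need the uniform bound \eqref{polydecay} and a fixed
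orientation of the degree.

Corrections to a degree at a critical mass go back to Bahri's critical
points at infinity \cite{Bahri}; see \cite{ABL} for the mean field
equation. From \cite{AWZ} we take the reduction at fixed height, the
identification of the height derivative with the mass defect, the finite
limiting energy, and the comparison with the degree of an adjacent
chamber. That paper assumes nondegenerate limiting configurations and
nonzero leading defect coefficients. Our limiting configurations form a
circle, and the vortex points are arbitrary. We therefore expand no
defect coefficient, and use Bendixson's classical formula instead. The
main new steps are the orientation computation in
Proposition~\ref{orientation} and its combination with
Lemma~\ref{winding}.

\smallskip
\noindent\textit{Use of artificial intelligence.}
This paper was written by an AI system.

\section{Radial cores and exact concentration}\label{sec:conc}
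\subsection{Potential estimates and the Pohozaev identity}\label{sub:pot}
For $\rho\in X$ the function $K\rho$ is locally $C^{2,1/2}$, and
\begin{equation}\label{Kest}
 \Big|\nabla^j\Big(K\rho+\frac{m(\rho)}{2\pi}\log|x|\Big)\Big|
 \le C\|\rho\|\,|x|^{-j-1}\qquad(|x|\ge1,\ j=0,1,2).
\end{equation}
To see this, split the integral at $|y-x|\approx|x|/2$. In the far part
use the first moment of $|\rho|$. In the near part use the decay of
$\rho$, and put one derivative on $\rho$ when $j=2$. Thus, locally
uniformly on the domain of \eqref{G}, $f(u)$ and its first two
derivatives are $O(\jb x^{-4-\varepsilon})$. This gives the stated
smoothness and compactness.

Consider solutions with bounded flux and bounded vortex points. The
maximum principle gives $u<0$. Hence $\rho=f(u)$ satisfies
$0\le\rho\le\frac14$, and $v=u-\log h$ satisfies $|\nabla v|\le C$. Also
\begin{equation}\label{diff}
 v(x)-v(a)=\frac1{2\pi}\int\log\frac{|a-y|}{|x-y|}\,\rho(y)\,dy .
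\end{equation}
The quotient in \eqref{diff} is at most $\jb{x-a}\max(1,|x-y|^{-1})$.
Therefore
\begin{equation}\label{portion}
 \text{a part of $\rho$ of mass $\epsilon$ contributes at most }
 \tfrac{\epsilon}{2\pi}\log\jb{x-a}+C\text{ to \eqref{diff}.}
\end{equation}

For a Lipschitz vector field $V$, integration of $\dv(F(u)V)$ gives
\begin{equation}\label{poh}
 \int F(u)\dv V+\int\rho\,V\cdot\nabla\log h
 =\frac1{4\pi}\iint\frac{(V(x)-V(y))\cdot(x-y)}{|x-y|^2}
   \rho(x)\rho(y)\,dx\,dy .
\end{equation}
Take $V=x$ and use $2F(u)=2\rho+e^{2u}$. We obtain
\begin{equation}\label{dilation}
 \int e^{2u}=\frac{\Phi}{4\pi}\big(\Phi-8\pi(N+1)\big)
   -2\sum_j\int\frac{p_j\cdot(x-p_j)}{|x-p_j|^2}\,\rho .
\end{equation}
In particular $\int e^u=\Phi+\int e^{2u}\le C$.

For a finite positive measure $\mu$ put
\[
 K^\circ\mu(x)=-\frac1{2\pi}\int\log\frac{|x-y|}{\jb y}\,d\mu(y)
 \ \ge\ -\frac{\mu(\C)}{2\pi}\log\jb x .
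\]
The kernel tends to zero as $y\to\infty$. So $K^\circ$ turns vague
convergence with bounded masses into convergence in $L^1_{\rm loc}$.

We shall meet two kinds of local limits. Either $v_n$ converges locally,
and we set $\nu=N$, or $u_n(y_n+\cdot)$ converges locally with
$y_n\to\infty$, and we set $\nu=0$. The limit has the form
$u=\log h_\infty+K^\circ f(u)+\text{const}$, where $h_\infty$ has degree
$2\nu$. Since $\int e^u<\infty$, the lower bound for $K^\circ$ shows that
its flux $m$ satisfies
\begin{equation}\label{limitflux}
 m>4\pi(\nu+1).
\end{equation}
By \eqref{diff} and \eqref{portion}, $e^u$ decays like a power
$|x|^{-2-\varepsilon}$ or faster. Hence the limit satisfies
\eqref{decay} with $(\nu,m)$ in place of $(N,\Phi)$. For $\nu=0$,
\eqref{dilation} gives $m>8\pi$.

\subsection{The radial core}
We use two known facts about the case $N=0$; see \cite{SY,CHMY,CFL}.
Every non-topological solution is radial about some point. The radial
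solution with $U(0)=\alpha<0$ is strictly decreasing, and its flux is a
$C^1$ function of $\alpha$ that maps $(-\infty,0)$ onto $(8\pi,\infty)$.
The nondegeneracy in the next lemma is also in \cite{CFL}. We repeat the
short argument, since it determines a sign.

Fix a smooth radial function $0\le\eta\le1$ that equals one on
$B_\delta$ and is supported in $B_{2\delta}$, where
$\delta=1/(4N+4)$. Put $Z(y)=y\,\eta(y)$.

\begin{lemma}\label{core}
For each $m>8\pi$ there is exactly one radial solution $U=U_m$ of flux
$m$ without vortices. On $X\times\R\times\R^2$ the operator
\[
 \mathcal L(\dot\rho,\dot c,\lambda)
 =\Big(\dot\rho-f'(U)(K\dot\rho+\dot c)-\lambda\cdot Z,\ \
   m(\dot\rho),\ \ \int y\,\dot\rho\Big)
\]
is invertible and has index one. The same holds for its restriction to
radial pairs $(\dot\rho,\dot c)$.
\end{lemma}
\begin{proof}
Let $\varphi=\partial_\alpha U$, and let primes on $U$ and $\varphi$
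denote derivatives in $t=\log r$. Put $q=e^{2t}f(U)>0$ and
$g=f'(U)/f(U)=2-(1-e^U)^{-1}$. The function $g$ is strictly increasing in
$t$. We have $U''=-q$ and $\varphi''+qg\varphi=0$. For a constant $\tau$,
the Wronskian $W=U''\varphi-(U'+\tau)\varphi'$ vanishes at $-\infty$ and
satisfies
\[
 W'=q(\tau g-2)\varphi .
\]
Suppose $\varphi$ has two zeros, and let $t_1<t_2$ be the first two.
Take $\tau=-U'(t_1)>0$, so that $W(t_1)=0$. Then $\tau g-2$ changes sign
before $t_1$, and is positive after $t_1$. Hence $W(t_2)<0$. But
$U'(t_2)+\tau<0$ and $\varphi'(t_2)>0$ give $W(t_2)>0$. So $\varphi$ has
at most one zero.

Since $q$ decays exponentially, $\varphi'$ has a finite limit $l$ at
$+\infty$, and
\[
 \int q(\tau g-2)\varphi\,dt=\Big(\frac m{2\pi}-\tau\Big)l .
\]
If $\varphi$ were positive, $\tau=0$ would give $l<0$, which is absurd.
Thus $\varphi$ has one zero $t_1$, and $l\le0$. If $l=0$, then
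$\int q\,(g-g(t_1))\varphi\,dt=0$, although the integrand is negative for
$t\ne t_1$. Therefore $l<0$, and $dm/d\alpha=-2\pi l>0$. This proves
uniqueness.

Let $\mathcal L(\dot\rho,\dot c,\lambda)=0$ and $\phi=K\dot\rho+\dot c$.
Then $\phi$ is bounded and $-\Delta\phi-f'(U)\phi=\lambda\cdot Z$.
Testing with $\nabla U$ gives $\lambda=0$, because
$\int Z\cdot\nabla U<0$. The radial mode of $\phi$ vanishes, since
$\varphi$ is unbounded. The Fourier modes of order at least two vanish by
Sturm comparison with the positive function $-\partial_rU$. So
$\phi=e\cdot\nabla U$ for a vector $e$, and $0=\int y\dot\rho=-me$. Thus
$\mathcal L$ is injective, and hence invertible.

The operator $\mathcal L$ commutes with rotations. The nonradial part of
each real generalized eigenspace therefore has even dimension, and it
suffices to compute the index on radial pairs. Replace $\dot c$ by
$\dot\alpha=\dot c+K\dot\rho(0)$, which is a unipotent change of
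variables. On radial functions
$\dot\rho\mapsto f'(U)(K\dot\rho-K\dot\rho(0))$ is a Volterra operator and
has no nonzero eigenvalue. So the $\dot\rho$ block has index one. Its
Schur complement is $\int f'(U)\varphi\,dy=-2\pi l>0$.
\end{proof}

\subsection{Limits at large scales}
Let $u_n$ be as in Theorem~\ref{ends}. Given $y_n\in\C$ and
$R_n\to\infty$, put
\[
 \tilde u_n(x)=u_n(y_n+R_nx)+2\log R_n,\qquad
 \tilde\rho_n(x)=R_n^2\,\rho_n(y_n+R_nx).
\]
Along a subsequence $\tilde\rho_n\to\mu$ vaguely, and the rescaled
vortices tend to a single point $P\in\C\cup\{\infty\}$. We can write
\begin{equation}\label{repr}
 \tilde u_n=t_n+\log\tilde h_n+K^\circ\tilde\rho_n ,
\end{equation}
where $t_n$ is a constant and $\tilde h_n$ tends to $|x-P|^{2N}$, or to
$1$ if $P=\infty$. Call an atom of $\mu$ \emph{heavy} if it lies off $P$
and has mass greater than $4\pi$, or lies at $P$ and has mass greater
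than $4\pi(N+1)$.

\begin{lemma}[Force balance]\label{balance}
If $\mu$ has a heavy atom, then $\mu=4\pi\sum_jb_j\delta_{z_j}$ is a
finite sum, and $\tilde u_n\to-\infty$ locally uniformly off the $z_j$.
At each $z_i\ne P$,
\begin{equation}\label{force}
 \frac N{z_i-P}=\sum_{j\ne i}\frac{b_j}{z_i-z_j},
\end{equation}
with left side zero if $P=\infty$. If $P\in\{0,\infty\}$ and there is a
heavy atom at $0$, then it is the only atom.
\end{lemma}
\begin{proof}
The limit of $\tilde h_n\exp K^\circ\tilde\rho_n$ is not integrable near a
heavy atom, whereas $\int e^{\tilde u_n}\le C$. By Fatou's lemma
$t_n\to-\infty$. Near a point with $\mu\{x\}<2\pi$, Jensen's inequality
bounds $\exp K^\circ\tilde\rho_n$ in $L^2$. There
$\tilde\rho_n\le e^{\tilde u_n}\to0$ in $L^2$, so $K^\circ\tilde\rho_n$ is
locally bounded and $\tilde u_n\to-\infty$ uniformly. Only finitely many
points remain.

Identity \eqref{poh} is invariant under the rescaling. Apply it with a
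field that is constant near $z_i$ and is supported away from $P$ and the
other atoms. The first term tends to zero, since $F(u)\le e^u$. The other
two give \eqref{force}.

For the last assertion, suppose $z_i\ne0$ is an atom of largest modulus.
Multiply \eqref{force} by $z_i$ and take real parts. The left side is $N$
if $P=0$, and zero if $P=\infty$. Every term on the right is positive,
and the heavy atom alone contributes more than the left side. This is a
contradiction.
\end{proof}

\begin{lemma}[No mass outside a heavy core]\label{neck}
Let $r_n\ge1$. Suppose either that $y_n=0$, $r_n^*=\infty$ and $\nu=N$,
or that $y_n\to\infty$, $r_n^*=o(|y_n|)$ and $\nu=0$. If
$\liminf\int_{B(y_n,r_n)}\rho_n>4\pi(\nu+1)$, then
\[
 \lim_{L\to\infty}\limsup_{n\to\infty}
 \int_{\{Lr_n<|x-y_n|<r_n^*\}}\rho_n=0 .
\]
\end{lemma}
\begin{proof}
Use coordinates centered at $y_n$. There is $L_0$ such that, for large
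$n$, every annulus $\{r/2<|x|<4r\}$ with $L_0r_n\le r\le r_n^*$ has mass
at most $2\pi$. Otherwise we could rescale by radii $R_n\gg r_n$ and
obtain a heavy atom at $0$ together with further mass, contrary to
Lemma~\ref{balance}.

Let $\bar u_n(r)$ be the mean of $u_n$ on the circle of radius $r$. For
$r<|x|<2r$ the potential representation gives
\[
 u_n(x)\le\bar u_n(r)+C+\frac1{2\pi}\int_{r/2<|y|<4r}
       \log\frac{6r}{|x-y|}\,\rho_n(y)\,dy .
\]
By Jensen's inequality, $\int_{r<|x|<2r}e^{u_n}\le Cr^2e^{\bar u_n(r)}$
for the radii above. For $r_n\le r\le r_n^*$ we have
\[
 r\bar u_n'(r)\le2\nu-\frac1{2\pi}\int_{B_r}\rho_n\le-2-\varepsilon .
\]
Also $r_n^2e^{\bar u_n(2r_n)}\le C\int e^{u_n}\le C$, by this monotonicity
and Jensen's inequality. Summation over dyadic annuli bounds the integral
in the statement by $CL^{-\varepsilon}$.
\end{proof}

\subsection{The polygonal alternative}
\begin{proof}[Proof of Theorem~\ref{ends}]
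We pass to subsequences freely. The $v_n$ are uniformly Lipschitz and
locally bounded above.

Suppose first that $v_n$ converges locally. By \eqref{limitflux} and
Lemma~\ref{neck}, no mass escapes to infinity. Then \eqref{diff} and
\eqref{portion} give
$v_n\le C-(\Phi/2\pi-\epsilon)\log\jb x$ for any $\epsilon>0$ and large
$n$. Since $\Phi/2\pi-2N>4$, the $\rho_n$ converge in $X$, and so
$c_n$ converges.

Otherwise $v_n\to-\infty$ locally uniformly, and the last sum in
\eqref{dilation} tends to zero. Thus $\int e^{2u_n}$ is bounded away from
zero, while $\int e^{u_n}$ is bounded. Hence $u_n(x_n)\ge-C$ at some
points $x_n\to\infty$. The local limit at $x_n$ has flux greater than
$8\pi$. Rescale with $y_n=0$ and $R_n=|x_n|$. Then $P=0$, and there is a
heavy atom on the unit circle, so Lemma~\ref{balance} applies.

\smallskip\emph{Location of the mass.}
Let $m_0=\mu\{0\}$. Use \eqref{poh} with the field $x$, cut off on a
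small ball of the rescaled plane. Since $F(u_n)\ge\rho_n$, we get
$2m_0+2Nm_0\le m_0^2/4\pi$. So either $m_0=0$ or the atom at $0$ is
heavy. The second case is excluded by Lemma~\ref{balance}. Let
$z_1,\dots,z_k\ne0$ be the atoms and $B=\sum b_j$. Multiplying
\eqref{force} by $b_iz_i$ and summing gives
\[
 2NB=B^2-\sum_jb_j^2 .
\]
Hence $k\ge2$ and $B>2N\ge N+1$. Lemma~\ref{neck}, with $r_n$ a large
multiple of $R_n$, now gives $\Phi=4\pi B$.

\smallskip\emph{Equality of the masses.}
Choose disjoint balls $D_i=B(R_nz_i,\delta'R_n)$, with $\delta'$ small.
Let $a_i^n$ be a maximum point of $u_n$ on $\overline{D_i}$. Then
$a_i^n/R_n\to z_i$. Put $\tau_n=t_n-2\log R_n$. By \eqref{repr},
\begin{equation}\label{common}
 u_n(a_i^n)=\tau_n+\frac1{2\pi}\int_{D_i}
     \log\frac{R_n}{|a_i^n-y|}\,\rho_n(y)\,dy+O(1).
\end{equation}
Put $d_n=e^{-u_n(a_i^n)/2}\ge1$. Since $\rho_n\le d_n^{-2}$ on $D_i$,
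\eqref{common} gives
\begin{equation}\label{taulow}
 \tau_n\ge-2\log d_n-(2b_i+o(1))\log(R_n/d_n)-C .
\end{equation}

Suppose $d_n$ is bounded, as it is for at least one $i$. Then
$u_n(a_i^n+\cdot)$ converges to some $U_m$. Choose $r_n^*=o(R_n)$ such
that $B(a_i^n,r_n^*)$ has mass $4\pi b_i+o(1)$. Lemma~\ref{neck} gives
$m=4\pi b_i$, so $b_i>2$. All but an arbitrarily small part of this mass
stays at bounded distance from $a_i^n$. Therefore \eqref{common} and
\eqref{taulow} give
\begin{equation}\label{tau}
 \tau_n=-(2b_i+o(1))\log R_n .
\end{equation}

Suppose instead that $d_n\to\infty$ for some $i$. Then
$F(u_n)=(1+o(1))\rho_n$ on $D_i$. Identity \eqref{poh}, with the field
$x-z_i$ cut off near $z_i$, gives $b_i=2$. Now \eqref{taulow} yields
$\tau_n\ge-(4+o(1))\log R_n$. This contradicts \eqref{tau} for an index
with bounded $d_n$. So \eqref{tau} holds for all $i$, and the $b_i$ have
a common value $b>2$.

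\smallskip\emph{The polygon.}
Let $Q(z)=\prod_j(z-z_j)$. By \eqref{force}, the polynomial
$bzQ''-2NQ'$ vanishes at the $k$ points $z_j$. Its degree is less than
$k$, so it is zero. Hence $Q'=kz^{k-1}$ and $b=2N/(k-1)$. The $z_j$ form
a regular polygon centered at $0$. Since $b>2$ we have $k\le N$, and
$\Phi=4\pi kb=\Phi_k$.

Finally, let $a_i^n$ be the center nearest to $x$, and put
$r=|x-a_i^n|$. Use \eqref{diff} with $a=a_i^n$. Treat the mass in large
fixed balls about the centers directly, and the remainder by
\eqref{portion}. For any $\epsilon>0$ and large $n$ this gives
\[
 v_n(x)-v_n(a_i^n)\le C-(2b-\epsilon)\log(1+r)
                      -(4N-\epsilon)\log(1+r/R_n).
\]
Moreover $(h+|\nabla h|)(x)\le C\,h(a_i^n)(1+r/R_n)^{2N}$. Since $2b>4$,
we obtain \eqref{polydecay}.
\end{proof}

\section{Reduction of the polygonal end at fixed height}\label{sec:red}
\subsection{The chart and the split system}
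Fix the vortex points and a wall $\Phi_k$. For $\Phi$ near $\Phi_k$ write
\[
 U=U_{\Phi/k},\quad \rho_\Phi=f(U),\quad c_\Phi=U-K\rho_\Phi,\quad
 b=\frac{\Phi}{4\pi k},\quad \kappa=-\frac12\int Z\cdot\nabla U>0 .
\]
We use centers $a=(a_1,\dots,a_k)$ of the form
\begin{equation}\label{chart}
 a_j=\omega^je^{\zeta+\xi_j},\qquad \zeta=s+\ii\theta,\qquad
 \xi\in\C^k,\quad \sum_j\xi_j=0,\qquad R=e^s,
\end{equation}
with $s$ large and $\xi$ small. Put $\eta_j(x)=\eta((x-a_j)/R)$ and
\[
 \chi_i=\eta_i+\frac1k\Big(1-\sum_j\eta_j\Big).
\]
These functions form a partition of unity. We have $\chi_i=1$ on
$B(a_i,\delta R)$, and $\chi_i=0$ on $B(a_j,\delta R)$ for $j\ne i$. Write
$\hat\chi_i=\chi_i(a_i+\cdot)$.

The unknown is
$\mathbf x=(\rho_i,c_i,\lambda_i)_{i=1}^k\in(X\times\R\times\R^2)^k$.
Define $m_i=m(\rho_i)$, $v_i=c_i+K\rho_i$, and
\begin{align*}
 W_i(y)&=\frac{h(a_i+y)}{h(a_i)}\,
   \exp\sum_{j\ne i}\big[K\rho_j(a_i-a_j+y)-K\rho_j(a_i-a_j)\big],\\
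 u_i&=v_i+\log W_i,\qquad
 \gamma_i=c_i-\log h(a_i)-\sum_{j\ne i}K\rho_j(a_i-a_j).
\end{align*}
Let $\gamma_{\rm av}$ be the mean of the $\gamma_i$. The \emph{split
system} is
\begin{align}
 \rho_i-\hat\chi_if(u_i)-\lambda_i\cdot Z&=0,\label{S1}\\
 \frac1k\Big(\sum_jm_j-\Phi\Big)
    -\frac{2\pi}s(\gamma_i-\gamma_{\rm av})&=0,\label{S2}\\
 \int y\,\rho_i&=0 .\label{S3}
\end{align}
Equation \eqref{S2} says that $\sum m_j=\Phi$ and that the $\gamma_i$ have
a common value $c$. In that case put $\rho=\sum_i\rho_i(\cdot-a_i)$ and
$u=\log h+K\rho+c$. Then $u(a_i+y)=u_i(y)$, and \eqref{S1} gives
\begin{equation}\label{residual}
 \rho-f(u)=\sum_i\lambda_i\cdot Z(\cdot-a_i).
\end{equation}
So $u$ is a solution when all $\lambda_i$ vanish. Conversely, for any
solution and any $a$, the \emph{pieces}
\[
 \rho_i=(\chi_i\rho)(a_i+\cdot),\qquad c_i=u(a_i)-K\rho_i(0)
\]
satisfy \eqref{S1} and \eqref{S2} with $\lambda=0$.

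In this section $o(1)$ refers to $s\to\infty$ and is uniform in all other
variables.

\begin{proposition}[Elimination of the cores]\label{cores}
There are $\varepsilon,T>0$ and a ball $\mathcal U$ about the point with
$k$ components $(\rho_{\Phi_k},c_{\Phi_k},0)$ such that the following
holds. For $s\ge T$, $|\xi|\le\varepsilon$ and
$|\Phi-\Phi_k|\le\varepsilon$, the split system has exactly one solution
$\mathbf x$ in $\mathcal U$. It is continuous in $(\zeta,\xi,\Phi)$ and
$C^1$ in $(\zeta,\xi)$, and
\begin{gather}
 (\rho_i,c_i,\lambda_i)=(\rho_\Phi,c_\Phi,0)+o(1),\qquad
 \partial_{\zeta,\xi}\mathbf x=o(1),\label{coreest}\\
 m_i=\frac\Phi k+O(1/s),\qquad
 c=\big(2b(k-1)-2N\big)s+O(1)\ge Ns .\label{massest}
\end{gather}
The derivative of the system in $\mathbf x$ is invertible and has index
one.
\end{proposition}
\begin{proof}
Choose $\mathcal U$ so small that $m_i/2\pi\ge4+2\sigma$ and
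$\sum_{j\ne i}m_j/2\pi\ge3N$ on it, for some $\sigma\in(0,1)$. This is
possible because $2b>4$ and $2b(k-1)=4N$ at the wall. Let $\partial$ be a
derivative in a unit direction of $(\mathbf x,\zeta,\xi)$ at fixed $y$. It
moves the centers with speed $O(R)$.

On the support of $\hat\chi_i$ we have $|a_i-a_j+y|\asymp R+|y|$ for
$j\ne i$. By \eqref{Kest}, the exponential factor in $W_i$ is
$O((1+|y|/R)^{-3N})$. This dominates the growth of $h(a_i+y)/h(a_i)$, and
also the factor $\log(2+|y|/R)$ produced by varying a mass. Hence on that
support
\begin{equation}\label{West}
 |W_i-1|+|\partial W_i|\le C\min(1,|y|/R),\qquad
 |\nabla W_i|+|\partial\nabla W_i|\le C/R .
\end{equation}
The cutoff $\hat\chi_i$ satisfies the same bounds. Now
\[
 \hat\chi_if(u_i)=\hat\chi_i\big(W_ie^{v_i}-W_i^2e^{2v_i}\big),\qquad
 e^{v_i}\le C\jb y^{-4-2\sigma}.
\]
It follows that $\hat\chi_if(u_i)-f(v_i)$ and its derivatives $\partial$
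are $O(R^{-\sigma})$ in $X$.

Next, \eqref{Kest} gives
\begin{equation}\label{gamma}
 \gamma_i=-2Ns+\frac s{2\pi}\sum_{j\ne i}m_j+O(1),
\end{equation}
and the derivatives $\partial$ of the remainder are bounded. So the left
side of \eqref{S2} is $m_i-\Phi/k+O(1/s)$ in $C^1$.

The split system therefore converges in $C^1$ to $k$ copies of
\[
 \rho_i-f(K\rho_i+c_i)-\lambda_i\cdot Z=0,\qquad m_i-\Phi/k=0,\qquad
 \int y\,\rho_i=0 .
\]
This system does not involve $a$. Its linearization at
$(\rho_\Phi,c_\Phi,0)$ is the operator $\mathcal L$ of Lemma~\ref{core}.
The implicit function theorem, after shrinking $\mathcal U$, gives
existence, uniqueness, \eqref{coreest} and the index. The estimate for
\eqref{S2} and formula \eqref{gamma} give \eqref{massest}.
\end{proof}

\subsection{Elimination of the shape}
Regard $\lambda_i$ as a complex number and put
$\ell_i=\overline{a_i}\,\lambda_i$.

\begin{lemma}\label{multipliers}
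In the $C^1$ topology of the variables $(\zeta,\xi)$,
\begin{equation}\label{ell}
 \overline{\ell_i}=\frac{2\Phi}{k\kappa}\big(b\,\Gamma_i(\xi)-N\big)+o(1),
 \qquad \Gamma_i(\xi)=\sum_{j\ne i}\frac{a_i}{a_i-a_j}.
\end{equation}
\end{lemma}
\begin{proof}
The kernel of $\nabla K$ is odd, so $\int\rho_i\nabla v_i=0$. Insert
\eqref{S1}, use
$f(u_i)\nabla v_i=\nabla F(u_i)-f(u_i)\nabla\log W_i$, and integrate by
parts. This gives the exact identity
\[
 \int(\lambda_i\cdot Z)\nabla v_i
 =\int F(u_i)\nabla\hat\chi_i
  +\int\hat\chi_i\,e^{v_i}(1-W_ie^{v_i})\nabla W_i .
\]
By \eqref{coreest}, the left side is $M_i\lambda_i$, where the matrix
$M_i$ tends to $-\kappa I$ in $C^1$. The first integral on the right and
its derivatives are $O(R^{-3})$.

For bounded $y$, \eqref{Kest} gives
\[
 R\,\overline{\nabla W_i(y)}
 =\frac{2NR}{a_i}-\sum_{j\ne i}\frac{m_j}{2\pi}\,\frac R{a_i-a_j}+o(1),
\]
also after one differentiation. For large $y$ we have \eqref{West} and
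the decay of $e^{v_i}$. By \eqref{coreest}, $R$ times the second integral
is therefore the conjugate of
\[
 \frac{2\Phi}k\Big(\frac{NR}{a_i}-\sum_{j\ne i}\frac{bR}{a_i-a_j}\Big),
\]
up to $o(1)$ in $C^1$. Solving for $\lambda_i$ gives \eqref{ell}.
\end{proof}

The functions $\Gamma_i$ are holomorphic in $\xi$, and
\[
 \sum_i\Gamma_i=\frac{k(k-1)}2,\qquad \Gamma_i(0)=\frac{k-1}2,\qquad
 d\Gamma_i(0)=\sum_{j\ne i}\frac{d\xi_i-d\xi_j}{|\omega^i-\omega^j|^2}.
\]
The last expression is a graph Laplacian with positive weights. It is
invertible on $\{\sum\xi_j=0\}$. After decreasing $\varepsilon$ and
increasing $T$, the equations
\begin{equation}\label{shape}
 \ell_i-\frac1k\sum_j\ell_j=0\qquad(1\le i\le k)
\end{equation}
thus have a unique solution $\xi=\xi(\zeta,\Phi)$ with
$|\xi|\le\varepsilon$. It satisfies $\xi=o(1)$ and
$\partial_\zeta\xi=o(1)$. The $\xi$ derivative of \eqref{shape} is close
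to an invertible antilinear map of $\C^{k-1}$. Consequently
\begin{equation}\label{shapesign}
 \text{the real Jacobian of \eqref{shape} in $\xi$ has sign }(-1)^{k-1}.
\end{equation}

Let $\Lambda_\Phi(\zeta)$ be the common value of the $\ell_i$ at
$\xi(\zeta,\Phi)$. It is $C^1$ in $\zeta$ and continuous in
$(\zeta,\Phi)$. Adding $2\pi\ii/k$ to $\zeta$ relabels the centers
cyclically. By uniqueness, $\Lambda_\Phi$ is defined on the half-cylinder
\[
 \Sigma=\{s>T\}\big/\tfrac{2\pi\ii}k\mathbb Z .
\]
Averaging \eqref{ell} shows that its limit measures the flux defect:
\begin{equation}\label{defect}
 \Lambda_\Phi(\zeta)=\frac{2N\Phi}{k\kappa}\cdot
       \frac{\Phi-\Phi_k}{\Phi_k}+o(1).
\end{equation}

\subsection{Entrance of exact solutions}
\begin{lemma}\label{entrance}
For $T$ large, distinct zeros of $\Lambda_\Phi$ on $\Sigma$ give distinct
solutions of flux $\Phi$. These solutions form an open subset of the
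solution set. The terms of a $k$-polygonal sequence eventually arise in
this way, with $s\to\infty$.
\end{lemma}
\begin{proof}
For a fixed density $\rho$, equation \eqref{S3} for its pieces reads
\[
 \mathcal C_i(a):=\int(x-a_i)\chi_i\rho\,dx=0 .
\]
Suppose that the pieces at $a^0$ lie in $\mathcal U$. The derivatives
$\partial_a\chi_i$ are $O(1/R)$ and are supported where the distance to
the centers is comparable to $R$. The integral of $|\rho|$ over that
region is $O(R^{-2})$. So, at bounded distance from $a^0$,
\begin{equation}\label{center}
 \partial_a\mathcal C=-\operatorname{diag}(m_1I_2,\dots,m_kI_2)+o(1).
\end{equation}

If two zeros of $\Lambda_\Phi$ give the same $\rho$, then both sets of
centers lie within bounded distance of the $k$ peaks of $\rho$. After a
cyclic relabeling they coincide, by \eqref{center}. This proves the first
assertion.

For a nearby solution, \eqref{center} and the implicit function theorem
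give nearby centers with $\mathcal C=0$. Its pieces then solve the split
system with $\lambda=0$. Uniqueness of $\mathbf x$ and of $\xi$ gives the
second assertion.

Along a polygonal sequence, \eqref{polydecay} and local convergence show
that the pieces at $a^n$ tend to $(\rho_{\Phi_k},c_{\Phi_k})$ in
$X\times\R$. Thus $\mathcal C(a^n)\to0$. By \eqref{center}, a change of
$o(1)$ in the centers makes $\mathcal C$ vanish. The same uniqueness
finishes the proof.
\end{proof}

\subsection{The reduced energy and its limit}
For pairs with $m(\rho)=\Phi$ consider
\[
 J(\rho,c)=\frac12\int\rho K\rho+\Phi c-\int F(u),\qquad
 u=\log h+K\rho+c .
\]
Along variations that preserve $m(\rho)$ we have
$dJ=\int(\rho-f(u))\,du$. Let $E_\Phi(\zeta)$ be the value of $J$ on the
solution of the split system at $\xi(\zeta,\Phi)$. This is a $C^1$
function on $\Sigma$.

\begin{proposition}[Gradient structure and finite resonant energy]
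\label{energy}
We have
\begin{equation}\label{gradient}
 \nabla E_\Phi=k\kappa\Lambda_\Phi+o(1)\,|\Lambda_\Phi| .
\end{equation}
At the wall, $E_{\Phi_k}(s+\ii\theta)$ tends to a finite constant as
$s\to\infty$, uniformly in $\theta$.
\end{proposition}
\begin{proof}
By \eqref{residual},
$dE_\Phi=\sum_i\int\lambda_i\cdot Z(x-a_i)\,du(x)\,dx$. On the support of
the $i$th integrand, $u(x)=u_i(x-a_i)$. A unit variation of $\zeta$ has
$da_i=O(R)$, and \eqref{coreest} and \eqref{West} give
\[
 du=-\nabla U(x-a_i)\cdot da_i+o(R).
\]
Since $\lambda_i\cdot da_i=\re(\overline{\ell_i}\,da_i/a_i)$ and
$\sum d\xi_i=0$, we obtain
\[
 dE_\Phi=\kappa\sum_i\re\big(\overline{\Lambda_\Phi}(d\zeta+d\xi_i)\big)
   +o(1)|\Lambda_\Phi|
 =k\kappa\re\big(\overline{\Lambda_\Phi}\,d\zeta\big)+o(1)|\Lambda_\Phi| .
\]
This is \eqref{gradient}.

For the value of the energy, write $\Phi c=\sum m_i\gamma_i$ and apply
\eqref{Kest} to the interactions between different cores. This gives
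\begin{align*}
 E_\Phi={}&k\Big(\frac12\int\rho_\Phi K\rho_\Phi+\frac\Phi kc_\Phi
             -\int F(U)\Big)\\
 &-2N\sum_im_i\log|a_i|
  +\frac1{4\pi}\sum_{i\ne j}m_im_j\log|a_i-a_j|+o(1).
\end{align*}
Here $\log|a_i|=s+o(1)$ and
$\log|a_i-a_j|=s+\log|\omega^i-\omega^j|+o(1)$. Apart from the multiple of
$s$, all terms converge to constants independent of $\theta$. The
coefficient of $s$ is
\[
 -2N\Phi+\frac1{4\pi}\Big(\Phi^2-\sum_im_i^2\Big)
 =2N\Phi\,\frac{\Phi-\Phi_k}{\Phi_k}
  -\frac1{4\pi}\sum_i\Big(m_i-\frac\Phi k\Big)^2 .
\]
At $\Phi=\Phi_k$ it is $O(s^{-2})$, by \eqref{massest}.
\end{proof}

\section{The index of the polygonal end}\label{sec:index}
If $\Lambda_\Phi$ has no zero on the circle at a given $s$, let
$\varpi_\Phi(s)$ be its winding number as $\theta$ increases from $0$ to
$2\pi/k$.

\subsection{Orientation of the reduction}
\begin{proposition}\label{orientation}
Let $T<T_1<T_2$, and suppose that $\Lambda_\Phi$ has no zero with
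$s\in\{T_1,T_2\}$. Let $S$ be the set of solutions given by its zeros
with $T_1<s<T_2$. Then
\[
 \deg(\G_\Phi,S)=\varpi_\Phi(T_2)-\varpi_\Phi(T_1).
\]
\end{proposition}
\begin{proof}
The set $S$ is compact, and it is open in the solution set by
Lemma~\ref{entrance}. The right side is the Brouwer degree of
$\Lambda_\Phi$ on the finite cylinder.

We may assume that all zeros in $S$ are regular. Indeed, choose a
finite-dimensional subspace of $C_c^\infty\times\R$ that is transverse to
$D\G_\Phi$ along $S$. By Sard's theorem it contains arbitrarily small
values $(g,\epsilon)$ that are regular for $\G_\Phi$ near $S$. Replace
$f(u)$ by $f(u)+g$ and $\Phi$ by $\Phi+\epsilon$, both in \eqref{G} and in
the split system. On the compact range $T_1\le s\le T_2$ this is a small
$C^1$ perturbation. The two eliminations, their signs, \eqref{center} and
the correspondence of zeros all persist, and neither degree changes. It
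now suffices to prove at each zero that
\begin{equation}\label{signs}
 \ind D\G_\Phi=\sgn\det D\Lambda_\Phi\ne0 .
\end{equation}

\smallskip\emph{Splitting the density.}
Fix the centers $a$ of the zero. Define
\begin{align*}
 \mathsf S\big((\dot\rho_i),\dot c\big)
   &=\Big(\sum_i\dot\rho_i(\cdot-a_i),\ \dot c\Big),\\
 \mathsf R(\dot\rho,\dot c)
   &=\Big(\big(\,[\chi_if'(u)(K\dot\rho+\dot c)](a_i+\cdot)\,\big)_i,\
       \dot c-m(\dot\rho)\Big).
\end{align*}
Then $D\G_\Phi=I-\mathsf S\mathsf R$. The compact operators
$\mathsf S\mathsf R$ and $\mathsf R\mathsf S$ have the same nonzero
eigenvalues, with the same algebraic multiplicities. So
$\mathcal L_1=I-\mathsf R\mathsf S$ is invertible and has the index of
$D\G_\Phi$.

\smallskip\emph{Freeing the heights.}
Let $\mathcal L_2$ be the derivative of \eqref{S1}--\eqref{S2} in
$(\rho_i,c_i)$, at fixed $a$ and $\lambda=0$. The change from the $c_i$ to
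the $\gamma_i$ is unipotent. Decompose the vector $(\gamma_i)$ and the
equations \eqref{S2} into their means and their parts of mean zero. Then
$\mathcal L_2$ is block triangular. One diagonal block is $\mathcal L_1$,
with its last row divided by $k$. The other is $-(2\pi/s)I_{k-1}$. Thus
$\mathcal L_2$ is invertible and
\begin{equation}\label{L2}
 \ind\mathcal L_2=(-1)^{k-1}\ind D\G_\Phi .
\end{equation}

\smallskip\emph{Moving the centers.}
The derivative of the full split system has the form
\[
 \begin{pmatrix}\mathcal L_2&-\mathsf Z\\ \mathsf C&0\end{pmatrix},
\]
where $\mathsf Z$ inserts the multipliers and $\mathsf C$ is the linear
map in \eqref{S3}. Its index is one by Proposition~\ref{cores}. Taking the
Schur complement gives
\[
 \ind\mathcal L_2=\sgn\det(\mathsf C\mathcal L_2^{-1}\mathsf Z).
\]
For nearby centers, compare the components $(\rho_i,c_i)$ of
$\mathbf x(a)$ with the pieces of the fixed solution. The latter solve
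\eqref{S1}--\eqref{S2} with $\lambda=0$ for every $a$. If $\mathsf D$ is
the $a$ derivative of the difference, then
\[
 \mathcal L_2\mathsf D=\mathsf Z\,\partial_a\lambda,\qquad
 \mathsf C\mathsf D=-\partial_a\mathcal C .
\]
Hence
$\mathsf C\mathcal L_2^{-1}\mathsf Z\,\partial_a\lambda
=-\partial_a\mathcal C$. This matrix has positive determinant by
\eqref{center}. Therefore
\begin{equation}\label{lambdasign}
 \sgn\det\partial_a\lambda=\ind\mathcal L_2 .
\end{equation}

\smallskip\emph{Eliminating the shape.}
At a zero, the changes $\lambda\mapsto\ell$ and $a\mapsto(\zeta,\xi)$ have
complex linear differentials, and so preserve orientation. By
\eqref{shapesign},
\[
 \sgn\det\partial_a\lambda=(-1)^{k-1}\sgn\det D\Lambda_\Phi .
\]
Together with \eqref{L2} and \eqref{lambdasign}, this proves
\eqref{signs}.
\end{proof}

\subsection{The winding inequality}
We recall Bendixson's formula \cite[Chapter~VII, \S\S8--9]{Hartman}. For a
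continuous planar vector field with unique trajectories, the index of an
isolated zero is $1+(n_e-n_h)/2$. Here $n_e$ and $n_h$ are the numbers of
elliptic and hyperbolic sectors, and both are zero if no trajectory tends
to the zero. An elliptic sector contains a nonconstant trajectory that
tends to the zero in both directions of time. If there is no such
trajectory, the index is at most one.

\begin{lemma}\label{winding}
Suppose that $\Lambda_{\Phi_k}$ has no zero for large $s$. Then
$\varpi=\varpi_{\Phi_k}(s)$ is independent of large $s$, and
$\varpi\ge0$.
\end{lemma}
\begin{proof}
Independence follows from homotopy invariance. The coordinate
$w=e^{-k\zeta}$ maps the end of $\Sigma$ onto a punctured disk. The flow
$\dot\zeta=\Lambda_{\Phi_k}(\zeta)$ becomes
\[
 \dot w=-kw\,\Lambda_{\Phi_k}.
\]
This field is $C^1$ off the origin, and it is $O(|w|)$ by \eqref{defect}.
It extends continuously to $w=0$ with an isolated zero there, and its
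trajectories are unique. Increasing $\theta$ traverses a circle about
$w=0$ clockwise. So the index of the zero is $1-\varpi$.

By Proposition~\ref{energy}, $E_{\Phi_k}$ extends continuously to $w=0$.
By \eqref{gradient}, it increases strictly along every nonconstant
trajectory in a small disk. No such trajectory can tend to $0$ in both
directions of time. Bendixson's formula gives $1-\varpi\le1$.
\end{proof}

\section{The resonant degree and existence}\label{sec:exist}
\subsection{The degree between the walls}
We use the localization property of the degree under a circle action
\cite{IV}. Suppose that a compact perturbation of the identity commutes
with a continuous linear isometric action of $S^1$. Then its degree on an
invariant open set equals the degree of its restriction to the fixed
subspace.

\begin{proof}[Proof of Theorem~\ref{degree}\textup{(i)}]
By Theorem~\ref{ends}, the solutions stay in a compact set when each
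$p_j$ is replaced by $tp_j$, $0\le t\le1$. We may therefore take
$h=|x|^{2N}$. By localization it suffices to compute the degree on radial
pairs.

In this class use the weights $h=(\tau+|x|^2)^\nu$. First increase $\tau$
from $0$ to $1$ with $\nu=N$, and then decrease $\nu$ to $0$ with
$\tau=1$. We check that the zeros of \eqref{G} remain in a compact set.

Since $\log h$ is subharmonic, the maximum principle still gives $u<0$.
Since $0\le x\cdot\nabla\log h\le2N$, identity \eqref{poh} with $V=x$
gives
\[
 \int e^u\le C,\qquad
 \int e^{2u}\ge\frac\Phi{4\pi}\big(\Phi-8\pi(N+1)\big)>0 .
\]
Hence $\max u\ge-C$. The function $u$ is radial and uniformly Lipschitz
on $|x|\ge1$, so the bound on $\int e^u$ confines its maximum to a fixed
disk. Every sequence of zeros therefore has a subsequence for which
$u_n-\log h_n$ converges locally. As in \eqref{limitflux}, the limit has
flux greater than $4\pi(\nu+1)$, where $\nu=\lim\nu_n$. The inequality
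\[
 r\,\partial_ru_n\le2\nu_n-\frac1{2\pi}\int_{B_r}\rho_n
\]
now shows that no mass escapes. Applied once more, it gives uniform decay
with an exponent greater than $4$. So the subsequence converges in
$X\times\R$.

At $\nu=0$ the only radial zero is given by $U_\Phi$. Its index is one by
Lemma~\ref{core}. Hence $d(\Phi)=1$.
\end{proof}

\subsection{The degree at a wall}
\begin{proof}[Proof of Theorem~\ref{degree}\textup{(ii)}]
If the solution set at $\Phi_k$ is not compact, it contains a
$k$-polygonal sequence by Theorem~\ref{ends}. Suppose that it is compact;
it may be empty. Choose a bounded open neighborhood $\mathcal O$ of it,
with $m(\rho)$ close to $\Phi_k$ on $\overline{\mathcal O}$.

By the height bound in \eqref{massest}, there is $T_1>T$ such that zeros
of $\Lambda_\Phi$ with $s\ge T_1$ give solutions outside
$\overline{\mathcal O}$, for all $\Phi$ near $\Phi_k$. In particular
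$\Lambda_{\Phi_k}$ has no zero with $s\ge T_1$. Lemma~\ref{winding} gives
\[
 \varpi=\varpi_{\Phi_k}(T_1)\ge0 .
\]

For $\Phi$ sufficiently close to $\Phi_k$, every solution either lies in
$\mathcal O$ or comes from a zero of $\Lambda_\Phi$ with $s>T_1$.
Otherwise a sequence of exceptions, with fluxes tending to $\Phi_k$, would
contradict Theorem~\ref{ends} and Lemma~\ref{entrance}. There are then no
zeros on $\partial\mathcal O$, so the degree of $\G_\Phi$ on $\mathcal O$
equals $d(\Phi_k)$. By continuity we also have
$\varpi_\Phi(T_1)=\varpi$.

Fix such a $\Phi\ne\Phi_k$ that is not a wall. By \eqref{defect},
$\Lambda_\Phi$ tends to a nonzero constant as $s\to\infty$. For large
$T_2$ it has no zero with $s\ge T_2$, and $\varpi_\Phi(T_2)=0$. By
Proposition~\ref{orientation}, the solutions outside $\mathcal O$ have
total degree $-\varpi$. Part (i) and additivity give
\[
 1=d(\Phi)=d(\Phi_k)-\varpi ,
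\]
which is \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $N=0$ take $U_\Phi$. Let $N\ge1$. Off the walls, $d(\Phi)=1$. At a
wall, either there is a polygonal sequence of solutions, or the solution
set is compact and has degree at least one. In every case $\G_\Phi$ has a
zero. The associated function $u$ solves \eqref{cs}, and it satisfies
\eqref{decay} by \eqref{Kest}.
\end{proof}

\end{document}
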